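\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
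\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Deformations and isomorphisms of Quot schemes]
{Deformations and isomorphisms of Quot schemes of positive rank quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix a smooth complex projective curve $C$ of genus $g\geq 2$, a vector bundle
$E$ on $C$, and an integer $s$ with $2\leq s<\rank(E)$. We study the Quot scheme
$\Q$ of subsheaves of $E$ of rank $s$ and degree $-d$, whenever it has the
expected dimension and this dimension exceeds $s^2(g-1)$. This includes all
large $d$. We compute the cohomology of the tangent complex of $\Q$ in every
degree, and we describe all flat deformations of $\Q$: they arise by deforming
$C$ and letting $E$ vary with the determinant of the subsheaf. Once the
determinant is fixed, the deformations are those of the pair $(C,E)$.
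For large $d$ we also prove a Torelli theorem and show that
$\Aut(\Q)=\Aut(\PP(E))$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $C$ is a connected smooth projective curve over $\C$ of genus
$g\geq 2$, and $E$ is a vector bundle of rank $r$ on it. For integers
$1\leq s\leq r$ and $d$, denote by $\Q=\Q(E,s,d)$ the Quot scheme of subsheaves
$S\subset E$ of rank $s$ and degree $-d$. Put $J=\Pic^{-d}(C)$, and let $\Q_L$
be the fiber over $L\in J$ of the morphism
$$\det:\Q\lra J,\qquad S\longmapsto \det S .$$
For $s<r$ the scheme $\Q$ compactifies a space of sections of the Grassmann
bundle $\Gr(s,E)$. It underlies the enumerative geometry of maps to
Grassmannians \cite{BDW}, \cite{MO1} and a proof of strange duality
\cite{MO2}. In this article we determine its deformations and its
automorphisms.

These questions have been studied for $s=r$, where the quotients are torsion.
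When $r=1$ one gets a symmetric product of $C$, whose deformations were found by
Kempf \cite{Kempf} and Fantechi \cite{Fantechi}. When $r\geq 2$, the vector
fields were studied in \cite{BDH} and \cite{G19}. Biswas, Gangopadhyay and
Sebastian then computed all the groups $H^i(\Q,T_\Q)$ in \cite{BGS}, and they
constructed the first order deformations in \cite{BGS2}. Torelli theorems were
obtained in \cite{BDH} and by Bansal, Sarkar and Vats \cite{BSV}. The main tool
in this case is the Hilbert--Chow morphism to a symmetric product.

For $s<r$ there is no Hilbert--Chow morphism, and $\Q$ is often singular. Popa
and Roth \cite{PR} showed that $\Q$ is irreducible for $d\gg 0$. In that range,
Gangopadhyay and Sebastian showed that it is a normal local complete
intersection, and they computed Picard groups and nef cones \cite{GS-pic},
\cite{GS-nef}. The birational geometry is studied in \cite{GI}. Over the
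projective line, the cohomology of tautological bundles is computed in
\cite{GLS}. As far as we know, the deformations and automorphisms of $\Q$ have
not been determined for $2\leq s<r$.

In the rest of the introduction $2\leq s<r$. Put
$$\chi_0=\chi(S^\vee\otimes E)=s\deg E+rd-rs(g-1),\qquad N=\chi_0+s^2(g-1).$$
The number $N$ is the expected dimension of $\Q$, and every component has
dimension at least $N$. Our hypothesis will be
\begin{equation}\label{H}
\chi_0>0\qquad\text{and}\qquad \dim\Q\leq N. \tag{H}
\end{equation}
For any $E$ it holds when $d\gg0$ (see \cite{PR} or Lemma \ref{large-d}). For
general $E$ it holds as soon as $\chi_0>0$, and then $\Q$ is smooth. Indeed, an
element of $\Ext^1(S,E/S)^\vee=\Hom(E/S,S\otimes K_C)$ gives a nilpotent Higgs
field on $E$, and a general bundle has no nonzero one \cite{Laumon}.

Under \eqref{H} the scheme $\Q$ is a local complete intersection. Let $\TT_\Q$
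be the dual of its cotangent complex; it is the tangent bundle when $\Q$ is
smooth. Let $At(E)$ be the Atiyah bundle of $E$ \cite{Atiyah}, and write
$ad(E)=\sEnd(E)/\cO_C$ and $at(E)=At(E)/\cO_C$. The first result is proved as
Theorem \ref{cohomology}.

\begin{theorem}\label{thm1}
Assume \eqref{H}. Then
$R\det_*\TT_\Q\cong R\Gamma(C,at(E))\otimes\cO_J$, and for every $i$
\begin{align*}
H^i(\Q,\TT_\Q)\ \cong\ H^0(C,ad(E))&\otimes\bigwedge^iH^1(C,\cO_C)\\
&\oplus\ H^1(C,at(E))\otimes\bigwedge^{i-1}H^1(C,\cO_C).
\end{align*}
\end{theorem}

For $i=1$ the second summand accounts for the deformations of $(C,\PP(E))$. The
first summand has the following explanation. Take a deformation $C_A$ of $C$
over an Artin local ring $A$, let $J_A=\Pic^{-d}(C_A/A)$, and let $\mc E$ be a
vector bundle on $C_A\times_AJ_A$ which deforms the pullback of $E$. The
\emph{twisted Quot scheme} of $\mc E$ parametrizes pairs
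$$(M,\ S\subset\mc E|_{C_A\times M}),\qquad M\in J_A,\quad \det S=M .$$
A related first order construction, for torsion quotients, appears in
\cite{BGS2}. The group $H^2(\Q,\TT_\Q)$ is never zero, but we can still find the
deformations of $\Q$ to all orders (Theorem \ref{deformations} and Corollary
\ref{simple}). By a Kuranishi space we mean the base of a formal miniversal
deformation.

\begin{theorem}\label{thm2}
Assume \eqref{H}.
\begin{enumerate}
\item Every flat deformation of $\Q$ over an Artin local ring is a twisted Quot
scheme.
\item The Kuranishi space of $\Q$ is that of the pair formed by $C$ and the
projective bundle $\PP(E)\times J\to C\times J$, where $J$ is deformed along
with $C$.
\item This space is smooth if and only if $E$ is simple. In that case it has
dimension $(r^2+2)(g-1)$, and every deformation of $\Q$ is an ordinary Quot
scheme.
\end{enumerate}
\end{theorem}

Fixing the determinant removes both the twisting and the obstructions
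(Corollaries \ref{cohomology-L} and \ref{def-L}). The condition on $L$ below
holds for general $L$, and for every $L$ when $d\gg0$.

\begin{theorem}\label{thm3}
Assume \eqref{H}, and let $\dim\Q_L\leq N-g$. Then
$H^i(\Q_L,\TT_{\Q_L})=0$ for $i\geq2$. The Kuranishi space of $\Q_L$ is that of
the pair $(C,E)$, so it is smooth of dimension $h^1(C,At(E))$. Every flat
deformation of $\Q_L$ over an Artin local ring is a Quot scheme with fixed
determinant.
\end{theorem}

The global counterpart of these statements is Theorem \ref{torelli}.

\begin{theorem}\label{thm4}
For each triple $(C,E,s)$ there is an integer $d_0(C,E,s)$ with the following
property. Let $\Q'$ be the Quot scheme attached to a second set of data
$(C',E',s',d')$, and let $d\geq d_0(C,E,s)$ and $d'\geq d_0(C',E',s')$. Then
every isomorphism $\Q\to\Q'$, and every isomorphism $\Q_L\to\Q'_{L'}$, is induced
by a unique isomorphism $\PP(E)\to\PP(E')$. In particular
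$$\Aut(\Q)=\Aut(\PP(E)).$$
\end{theorem}

We do not treat $s=1$, where $\Q_L$ is a projective space, nor the finitely many
degrees with $\chi_0\leq0$ for which $\Q$ is nonempty. Theorems \ref{thm1} and
\ref{thm3} can already fail for $\chi_0=0$; see Remark \ref{sharp}.

The first three theorems follow from three statements about direct images under
$C\times\Q\to C\times J$ (Theorem \ref{direct}). They say, roughly, that the
universal subsheaf is rigid and that it remembers $E$. We show that they are
equivalent to statements on the stack of semistable bundles of rank $s$, in
which the rank of $E$ plays no role. It is then enough to check them when $E$
has rank $s$, and there they follow from \cite{BGS}.

Several ideas here are borrowed. Quot schemes and moduli of bundles are joined
through spaces of pairs in \cite{Thaddeus}, \cite{BDW} and \cite{GI}. The
comparison of cohomology by weights is Teleman's quantization theorem
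\cite{Tel00}; see also \cite{TW} and \cite{HL}. Torsion quotients were used to
compute on moduli of bundles in \cite{BGL}. The use of the universal bundle to
control deformations goes back to Narasimhan and Ramanan \cite{NR}.

The sections are arranged as follows. Section \ref{sec-torsion} recalls what we
need from \cite{BGS}, and Section \ref{sec-weights} contains a vanishing lemma.
In Section \ref{sec-pairs} we apply this lemma to a stack of pairs. The direct
images are computed in Section \ref{sec-direct}. They are used for the tangent
complex in Section \ref{sec-tangent} and for deformations in Section
\ref{sec-def}. Section \ref{sec-torelli} treats isomorphisms.

\section{Atiyah sequence and torsion quotients}\label{sec-torsion}

\subsection{Notation}

For any scheme or stack $X$, the projections of $C\times X$ are $p_1$ and $p_2$.
For a vector bundle $F$ and a coherent sheaf $G$ on $C$ we put
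$\chi(F,G)=\chi(F^\vee\otimes G)$. The extreme Harder--Narasimhan slopes are
$\mu_{\max}$ and $\mu_{\min}$, with $\mu_{\max}(0)=-\infty$ and
$\mu_{\min}(0)=+\infty$. We put $\mu_0=-d/s$.

Let $V$ be a vector bundle on $C\times X$. Denote by $At_C(V)$ the sheaf of
$\cO_X$-linear differential operators on $V$ of order at most one with scalar
symbol. It fits in the relative Atiyah sequence
\begin{equation}\label{At}
0\lra\sEnd(V)\lra At_C(V)\lra p_1^*T_C\lra0 .
\end{equation}
Dividing by the scalars gives
\begin{equation}\label{at}
0\lra ad(V)\lra at_C(V)\lra p_1^*T_C\lra0 .
\end{equation}
Both sequences commute with base change in $X$. The trace splits $\sEnd(V)$ as
$\cO\oplus ad(V)$.

Until the end of Section \ref{sec-direct} we allow $2\leq s\leq r$. Write the
universal sequence on $C\times\Q$ as
$$0\lra\cS\xrightarrow{\ \psi\ }p_1^*E\xrightarrow{\ q\ }\mc B\lra0,$$
and put $\Phi={\rm Id}_C\times\det:C\times\Q\to C\times J$. We are concerned
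with the following statements.
\begin{enumerate}
\item[(A)] The map $\cO_{C\times J}\to R\Phi_*\cO_{C\times\Q}$ is an isomorphism.
\item[(B)] $R\Phi_*at_C(\cS)=0$.
\item[(C)] The map $p_1^*E^\vee\to R\Phi_*\cS^\vee$ given by $\psi^\vee$ is an
isomorphism.
\end{enumerate}

\subsection{The case $s=r$}

Let $s=r\geq2$ and $n=d+\deg E\geq2$. Then $\Q$ parametrizes torsion quotients
of length $n$, and it is smooth of dimension $rn=N$. Let
$\Psi:C\times\Q\to C\times C^{(n)}$ be the product of ${\rm Id}_C$ with the
Hilbert--Chow morphism, and let $\Sigma\subset C\times C^{(n)}$ be the universal
divisor.

\begin{theorem}[Biswas--Gangopadhyay--Sebastian]\label{BGS}
In this situation:
\begin{enumerate}
\item The natural maps $\cO\to R\Psi_*\cO$ and $p_1^*E^\vee\to R\Psi_*\cS^\vee$
are isomorphisms \cite[Corollary 9.1, Proposition 9.2]{BGS}.
\item $\Psi_*ad(\cS)\cong p_1^*ad(E)(-\Sigma)$ \cite[Corollary 9.13]{BGS}.
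\item The connecting map $p_1^*T_C\to R^1\Psi_*ad(\cS)$ of \eqref{at} is
surjective with kernel $p_1^*T_C(-\Sigma)$, and $R^i\Psi_*ad(\cS)=0$ for
$i\geq2$ \cite[Theorem 9.6]{BGS}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{torsion}
If $s=r\geq2$ and $n\geq2g$, then {\rm (A)}, {\rm (B)} and {\rm (C)} hold.
\end{corollary}

\begin{proof}
We have $\Phi=\alpha\circ\Psi$, where $\alpha(x,D)=(x,(\det E)(-D))$. The map
$\alpha$ is a projective bundle of positive relative dimension, and
$\cO(-\Sigma)$ restricts to $\cO(-1)$ on its fibers. Hence $R\alpha_*\cO=\cO$
and $R\alpha_*\cO(-\Sigma)=0$. The first equality gives (A) and (C). By Theorem
\ref{BGS}, the complex $R\Psi_*at_C(\cS)$ is a sheaf, and it is an extension of
$p_1^*T_C(-\Sigma)$ by $p_1^*ad(E)(-\Sigma)$. So the second equality gives (B).
\end{proof}

\section{A vanishing lemma}\label{sec-weights}

The lemma of this section is a form of Teleman's quantization theorem
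\cite{Tel00}; compare \cite{TW} and \cite{HL}. We include the short proof. The
stacks in this section are of finite type over $\C$ and have affine diagonal.

Let $\Theta=[\mathbb A^1/\mathbb G_m]$. Quasi-coherent sheaves on
$\Theta\times\mc Y$ are graded $\cO_{\mc Y}[t]$-modules, where we give $t$ the
degree $-1$. A \emph{contraction} of $\mc Y$ is a morphism
$\rho:\Theta\times\mc Y\to\mc Y$ whose restriction to $\{1\}\times\mc Y$ is
isomorphic to the identity. The \emph{weights} of a vector bundle $G$ on $\mc Y$
are the degrees that occur in $\rho^*G/t\rho^*G$. They can be read off from the
fibers of $G$ at the points $\rho(0,y)$.

\begin{lemma}\label{weights}
Let $\mc Y$ be a smooth closed substack of pure codimension $c$ in a smooth
stack $\mc X$. Suppose that $\mc Y$ has a contraction for which the normal
bundle $\mc N$ has only the weight $-1$. Let $G$ be a vector bundle on $\mc X$
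such that all weights of $G|_{\mc Y}$ are smaller than $c$. Then for every
morphism $f$ from $\mc X$ to a variety, the restriction map
$$Rf_*G\lra R(f|_{\mc X\setminus\mc Y})_*G$$
is an isomorphism.
\end{lemma}

\begin{proof}
Any morphism from $\Theta$ to a variety is constant. Thus $\rho$ preserves
$\mc Y\cap f^{-1}(U)$ for every open set $U$. After replacing $\mc X$ by
$f^{-1}(U)$, it is enough to show that the local cohomology
$H^*_{\mc Y}(\mc X,G)$ vanishes. The local cohomology sheaves vanish except in
degree $c$. The one in degree $c$ has an exhaustive increasing filtration with
quotients
$$G_j=G|_{\mc Y}\otimes\det\mc N\otimes\Sym^j\mc N,\qquad j\geq0 .$$
Cohomology commutes with filtered colimits, so we need $H^*(\mc Y,G_j)=0$.

All weights of $G_j$ are negative. The graded module $\rho^*G_j$ is finitely
generated, and its highest degree survives modulo $t$. So its part of degree
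zero, which is its derived direct image on $\mc Y$, vanishes. Therefore
$H^*(\Theta\times\mc Y,\rho^*G_j)=0$. The identity map of $H^*(\mc Y,G_j)$
factors through this group.
\end{proof}

\section{A stack of pairs}\label{sec-pairs}

\subsection{Equations for $\Q$}

Let $\mc M$ be the stack of vector bundles on $C$ of rank $s$ and degree $-d$.
It is smooth of dimension $s^2(g-1)$. The universal bundle and its pullbacks are
again denoted by $\cS$.

The degrees of the subsheaves of $E$ are bounded above. So we can fix
$b<\mu_0$ such that, for every $S\in\mc M$ and every map $\psi:S\to E$,
\begin{equation}\label{b}
\mu_{\min}(S)\geq b\ \text{ if $\psi$ is injective},\qquad
\mu(\ker\psi)>b\ \text{ if it is not}.
\end{equation}
The open substack $\mc M^b\subset\mc M$ defined by $\mu_{\min}\geq b$ is of
finite type. Choose an effective divisor $D$ such that $\wt E=E(D)$ satisfies
$H^1(C,S^\vee\otimes\wt E)=0$ for all $S\in\mc M^b$. Let $\lambda$ be the length
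of $\wt E/E$. Then the perfect complex
$$\mc H_E=Rp_{2*}\sHom(\cS,p_1^*E)$$
is represented on $\mc M^b$ by the map of vector bundles
$\mc H^0\to\mc H^1$, where
$$\mc H^0=p_{2*}\sHom(\cS,p_1^*\wt E),\qquad
\mc H^1=p_{2*}\sHom(\cS,p_1^*(\wt E/E)).$$
The rank of $\mc H^1$ is $s\lambda$.

Let $\wt{\mc W}\to\mc M^b$ be the total space of $\mc H^0$. It is a smooth stack
of dimension $N+s\lambda$, and it parametrizes pairs $(S,\psi:S\to\wt E)$. Its
tangent space at $(S,\psi)$ is the first hypercohomology of the complex
\begin{equation}\label{tangentW}
\sEnd(S)\xrightarrow{\ \psi\circ\ }\sHom(S,\wt E),
\end{equation}
placed in degrees $0$ and $1$. Composing $\psi$ with $\wt E\to\wt E/E$ defines a
section $\zeta$ of the pullback of $\mc H^1$. Let $\mc K$ be its Koszul complex,
with $\bigwedge^j(\mc H^1)^\vee$ in degree $-j$. We will use three substacks of
$\wt{\mc W}$:
\begin{gather*}
\mc W=\{\mu_{\max}(\ker\psi)\leq\mu_0\},\\
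\mc W^-=\{S\text{ is semistable}\},\qquad
\mc W^+=\{\mu_{\max}(\ker\psi)\leq b\}.
\end{gather*}
They are open; for $\mc W$ and $\mc W^+$ this is seen in the proof of Lemma
\ref{strata+}. We have $\mc W^-\subset\mc W\supset\mc W^+$.

\begin{lemma}\label{koszul}
The zero scheme of $\zeta$ in $\mc W^+$ is $\Q$. In particular every component
of $\Q$ has dimension at least $N$. If $\dim\Q\leq N$, then $\Q$ is a local
complete intersection, $\mc K|_{\mc W^+}$ is a resolution of $\cO_\Q$, and
$$\TT_\Q\cong Rp_{2*}\sHom(\cS,\mc B).$$
\end{lemma}

\begin{proof}
The section $\zeta$ vanishes where $\psi$ factors through $E$. So the first
assertion follows from \eqref{b}. If $\dim\Q\leq N$, then $\zeta$ is a regular
section on $\mc W^+$. Near $\Q$, the stack $\mc W^+$ is a smooth open subscheme
of $\Q(\wt E,s,d)$. Hence $\TT_\Q$ is the complex
$$d\zeta:\ p_{2*}\sHom(\cS,p_1^*\wt E/\cS)\lra
p_{2*}\sHom(\cS,p_1^*(\wt E/E)),$$
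whose differential is the natural map. The sheaves inside $p_{2*}$ have no
higher direct images, and the surjection between them has kernel
$\sHom(\cS,\mc B)$.
\end{proof}

\subsection{Two stratifications}

Call a closed substack $\mc Y$ of an open substack $\mc X\subset\mc W$ a
\emph{stratum} if it is smooth, of pure codimension, and equipped with a
contraction for which its normal bundle has only the weight $-1$. We extend the
contraction to $C\times\mc Y$ by the identity on $C$.

\begin{lemma}\label{strata+}
One passes from $\mc W$ to $\mc W^+$ by removing finitely many strata in
succession. For each of them there is an integer $1\leq k\leq s$ such that:
\begin{enumerate}
\item $\cS$ has the weight $1$ with multiplicity $k$, the bundle
$(\mc H^1)^\vee$ has the weight $1$ with multiplicity $k\lambda$, and all their
other weights are $0$;
\item the codimension is at least $k\lambda+\frac ks\chi_0+k(s-k)(g-1)$.
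\end{enumerate}
\end{lemma}

\begin{proof}
If $\ker\psi\neq0$, define the type of $(S,\psi)$ to be $(\mu(K),\rank K)$,
where $K$ is the maximal destabilizing subsheaf of $\ker\psi$. We order types
lexicographically. Only finitely many types with slope greater than $b$ occur on
$\wt{\mc W}$. Starting from $\wt{\mc W}$, we remove them in decreasing order.
This process passes through $\mc W$ and ends at $\mc W^+$.

Let $\mc X$ be the open substack reached at some stage, and let $(a,k)$ be the
largest type on it, with $a>b$. Let $\mc Y$ parametrize points $(S,\psi)$ of
$\mc X$ together with a subsheaf $K\subset S$ of slope $a$ and rank $k$ such
that $\psi(K)=0$. It is closed in a relative Quot scheme, so it is proper over
$\mc X$. By the maximality of $(a,k)$, such a $K$ is the maximal destabilizing
subsheaf of $\ker\psi$. Hence it is unique, and the relative tangent space
$\Hom(K,\ker\psi/K)$ is zero. So $\mc Y\to\mc X$ is a closed immersion.

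Put $S'=S/K$. The points of $\mc Y$ are the extensions of vector bundles
$0\to K\to S\to S'\to0$, with a map $\psi':S'\to\wt E$, such that
\begin{equation}\label{conditions}
K\text{ is semistable},\qquad \mu_{\min}(S')\geq b,\qquad
\mu_{\max}(\ker\psi')<a .
\end{equation}
Here $K\oplus S'\in\mc M^b$, so $H^1(C,S'^\vee\otimes\wt E)=0$. Thus $\mc Y$ is
open in a vector bundle over the smooth stack of extensions, and its dimension
is
$$\chi(S',\wt E)-\chi(K,K)-\chi(S',S')-\chi(S',K).$$
Since $\dim\mc X=\chi(S,\wt E)-\chi(S,S)$, Riemann--Roch gives
\begin{align*}
\codim\mc Y&=\chi(K,\wt E)-\chi(K,S')\\
&=k\lambda+\tfrac ks\chi_0+k(r-s)(\mu_0-a)+k(s-k)(g-1).
\end{align*}
Inside $\mc W$ we have $a\leq\mu_0$, which proves (2).

The contraction is the Rees construction $t^{-1}K[t]+S[t]\subset S[t,t^{-1}]$,
with the subbundle $t^{-1}K[t]$ and the map induced by $\psi'$. It stays in
$\mc Y$, because \eqref{conditions} does not involve the extension class. Its
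fiber at $t=0$ is $(K\oplus S',0\oplus\psi')$, with $K$ in degree $1$ and $S'$
in degree $0$. This proves (1). At that point the complex \eqref{tangentW} is
graded. Its part of degree $\geq0$ computes the tangent space of $\mc Y$. The
rest is $\sHom(K,S')\to\sHom(K,\wt E)$, which has degree $-1$. So the normal
bundle has only the weight $-1$.
\end{proof}

\begin{lemma}\label{strata-}
One passes from $\mc W$ to $\mc W^-$ by removing finitely many strata in
succession. Each has codimension at least $2$, and on each the weights of $\cS$
and of $(\mc H^1)^\vee$ belong to $\{0,-1\}$.
\end{lemma}

\begin{proof}
Now define the type of $(S,\psi)$ to be $(-\mu(S''),\rank S'')$, where $S''$ is
the last Harder--Narasimhan quotient of $S$. We remove the types with
$\mu(S'')<\mu_0$ in decreasing order. At a given stage, let $\mc Y$ parametrize
points of $\mc X$ together with a quotient $S\to S''$ whose slope and rank are
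those of the largest type. By maximality, $S''$ is the last Harder--Narasimhan
quotient, and its kernel $S'$ satisfies $\Hom(S',S'')=0$. As before, $\mc Y$ is
closed in $\mc X$, and it is open in a vector bundle over the stack of
extensions. With $k=\rank S''$, its codimension is
$$-\chi(S',S'')=k(s-k)(g-1)+k(s-k)\big(\mu(S')-\mu(S'')\big).$$
Both summands are positive integers.

The contraction is given by $S'[t]+tS[t]\subset S[t]$ and the restriction of
$\psi$. Its fiber at $t=0$ is $(S'\oplus S'',\psi|_{S'}\oplus0)$, with $S'$ in
degree $0$ and $S''$ in degree $-1$. This pair lies in $\mc W$, since its kernel
is $(S'\cap\ker\psi)\oplus S''$ and $S''$ is semistable of slope less than
$\mu_0$. It has the same type as $(S,\psi)$, so it lies in $\mc Y$. The normal
space there is $\Ext^1(S',S'')$, which has degree $-1$.
\end{proof}

Let $f:C\times\mc W\to C\times J$ be the map $(x,S,\psi)\mapsto(x,\det S)$, and
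let $f^\pm$ be its restriction to $C\times\mc W^\pm$.

\begin{proposition}\label{crossing}
Let $\chi_0>0$, and let $F$ be one of $\cO$, $\cS^\vee$ and $at_C(\cS)$. Then
the restriction maps
$$Rf^-_*(F\otimes p_2^*\mc K)\longleftarrow Rf_*(F\otimes p_2^*\mc K)
\lra Rf^+_*(F\otimes p_2^*\mc K)$$
are isomorphisms.
\end{proposition}

\begin{proof}
We apply Lemma \ref{weights} to each stratum and each term
$G=F\otimes p_2^*\bigwedge^j(\mc H^1)^\vee$. By \eqref{at}, the nonzero weights
of $at_C(\cS)$ are weights of $\sEnd(\cS)$. On a stratum of Lemma \ref{strata+},
the weights of $G$ are at most $k\lambda+1$ if $k<s$, and at most $k\lambda$ if
$k=s$. In both cases the codimension is larger, because $\chi_0>0$ and $g\geq2$.
On a stratum of Lemma \ref{strata-}, the weights of $G$ are at most $1$ and the
codimension is at least $2$.
\end{proof}

\section{Direct images under the determinant map}\label{sec-direct}

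Let $\mc M^{ss}\subset\mc M$ be the semistable locus, and let
$h={\rm Id}_C\times\det:C\times\mc M^{ss}\to C\times J$. For a vector bundle $V$
on $C$, of any rank, put $\mc H_V=Rp_{2*}\sHom(\cS,p_1^*V)$. The evaluation map
$p_2^*\mc H_V\to\cS^\vee\otimes p_1^*V$ can be transposed to a map
\begin{equation}\label{ev}
p_1^*V^\vee\lra\cS^\vee\otimes p_2^*\mc H_V^\vee .
\end{equation}
By adjunction we get, on $C\times J$,
$$\epsilon_V:p_1^*V^\vee\lra Rh_*(\cS^\vee\otimes p_2^*\mc H_V^\vee).$$
This is a natural transformation between exact functors of $V$.

\begin{proposition}\label{comparison}
Assume \eqref{H}. Then:
\begin{enumerate}
\item {\rm (A)} holds if and only if $\cO\to Rh_*\cO$ is an isomorphism;
\item {\rm (B)} holds if and only if $Rh_*at_C(\cS)=0$;
\item {\rm (C)} holds if and only if $\epsilon_E$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
We compute the outer terms in Proposition \ref{crossing}. By Lemma \ref{koszul},
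the one on the right is $R\Phi_*F$.

The map $\pi:\mc W^-\to\mc M^{ss}$ is the total space of $\mc H^0$, so
$$\pi_*\mc K=\Sym(\mc H^0)^\vee\otimes{\textstyle\bigwedge}(\mc H^1)^\vee .$$
The scalar automorphisms of $\cS$ grade this complex, with $(\mc H^0)^\vee$ and
$(\mc H^1)^\vee$ in grade one. The part of grade zero is $\cO$, and the part of
grade one is $\mc H_E^\vee$. A sheaf on which the scalars act by a nontrivial
character is killed by $Rh_*$. Hence the term on the left is $Rh_*F$ when $F$ is
$\cO$ or $at_C(\cS)$, and it is $Rh_*(\cS^\vee\otimes p_2^*\mc H_E^\vee)$ when
$F=\cS^\vee$. The identifications for $F=\cO$ respect the unit section. This
proves (1) and (2).

For (3) we have to match the two maps. On $\wt{\mc W}$ there is a map of
complexes $\tau:\mc H_E^\vee\to\mc K$. It is the identity on $(\mc H^1)^\vee$,
and on $(\mc H^0)^\vee$ it is the pairing with the tautological section.
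Composing \eqref{ev} with $\tau$ gives a map
$p_1^*E^\vee\to\cS^\vee\otimes p_2^*\mc K$ on $C\times\mc W$. So we get
compatible maps from $p_1^*E^\vee$ to the three terms in Proposition
\ref{crossing}. Over $\mc W^-$, the map $\tau$ is adjoint to the inclusion of the
part of grade one, so we get $\epsilon_E$. Over $\mc W^+$, it is dual to the
section of $\mc H_E|_\Q$ defined by $\psi$, so we get the map in (C).
\end{proof}

\begin{theorem}\label{direct}
Let $2\leq s\leq r$, and assume \eqref{H}. Then {\rm (A)}, {\rm (B)} and
{\rm (C)} hold.
\end{theorem}

\begin{proof}
Keep $s$ and $d$ fixed, and let $M$ be any line bundle of sufficiently large
degree. The scheme $\Q(M^{\oplus s},s,d)$ parametrizes torsion quotients. It
satisfies \eqref{H}, and by Corollary \ref{torsion} it satisfies (A), (B) and
(C). Proposition \ref{comparison} now shows that
\begin{equation}\label{onM}
Rh_*\cO=\cO,\qquad Rh_*at_C(\cS)=0,
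\end{equation}
and that $\epsilon_M$ is an isomorphism.

If $\epsilon$ is an isomorphism for two terms of a short exact sequence of
vector bundles, then it is one for the third. Any line bundle $M'$ fits in a
sequence
$$0\lra M'\lra(M'\otimes P)^{\oplus2}\lra M'\otimes P^2\lra0,$$
given by a base point free pencil in a line bundle $P$ of large degree. Any
vector bundle is a successive extension of line bundles. Hence $\epsilon_V$ is
an isomorphism for all $V$. A second application of Proposition
\ref{comparison}, this time to $\Q(E,s,d)$, finishes the proof.
\end{proof}

\begin{remark}
The statements on $\mc M^{ss}$ obtained on the way are variants of known
results. The equalities \eqref{onM} are a form of the theorem of Narasimhan and
Ramanan \cite{NR}; see also \cite{Tel98}. The statement about $\epsilon_V$
corresponds to the embedding of $D^b(C)$ in the derived category of the moduli
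space, for which see \cite{LM} and the references there.
\end{remark}

\begin{corollary}\label{direct-L}
Assume \eqref{H}, and let $\dim\Q_L\leq N-g$. Then $\Q_L$ is a local complete
intersection, and {\rm (A)}, {\rm (B)} and {\rm (C)} hold with $\Phi$ replaced by
$p_1:C\times\Q_L\to C$.
\end{corollary}

\begin{proof}
The scheme $\Q$ is a local complete intersection of pure dimension $N$, and $J$
is smooth of dimension $g$. So $\det$ is flat along $\Q_L$. Both assertions
follow by base change.
\end{proof}

\section{Cohomology of the tangent complex}\label{sec-tangent}

From now on $2\leq s<r$. If $\nabla$ is a local section of
$p_1^*At(E)=At_C(p_1^*E)$, then $q\circ\nabla\circ\psi$ is $\cO$-linear, because
$q\circ\psi=0$. It vanishes when $\nabla$ is a scalar. So we get a map
$$\kappa:p_1^*at(E)\lra\sHom(\cS,\mc B).$$

\begin{theorem}\label{cohomology}
Assume \eqref{H}. Then $\kappa$ induces an isomorphism
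$$p_1^*at(E)\xrightarrow{\ \sim\ }R\Phi_*\sHom(\cS,\mc B)$$
on $C\times J$. Consequently $R\det_*\TT_\Q\cong R\Gamma(C,at(E))\otimes\cO_J$,
and the groups $H^i(\Q,\TT_\Q)\cong H^i(C\times J,p_1^*at(E))$ are as stated in
Theorem \ref{thm1}.
\end{theorem}

\begin{proof}
Consider the sheaf of pairs $(\nabla',\nabla)\in At_C(\cS)\oplus p_1^*At(E)$
having equal symbols. Let $\mc G$ be its quotient by the diagonal copy of $\cO$.
The formula
$$\gamma(\nabla',\nabla)=\nabla\circ\psi-\psi\circ\nabla'$$
defines a map $\gamma:\mc G\to\sHom(\cS,p_1^*E)$. It fits in a commutative
diagram with exact rows
\[
\begin{tikzcd}[column sep=1.6em]
0\ar[r]&\sEnd(\cS)\ar[r]\ar[d,"-1"]&\mc G\ar[r]\ar[d,"\gamma"]
&p_1^*at(E)\ar[r]\ar[d,"\kappa"]&0\\
0\ar[r]&\sEnd(\cS)\ar[r]&\sHom(\cS,p_1^*E)\ar[r]&\sHom(\cS,\mc B)\ar[r]&0 .
\end{tikzcd}
\]
So $R\Phi_*\kappa$ is an isomorphism if $R\Phi_*\gamma$ is one. There is a
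second exact sequence
$$0\lra p_1^*\sEnd(E)\xrightarrow{\ j\ }\mc G\lra at_C(\cS)\lra0 .$$
By (B), $R\Phi_*j$ is an isomorphism. The map $\gamma\circ j$ is
$u\mapsto u\circ\psi$, so $R\Phi_*(\gamma\circ j)$ is an isomorphism by (A) and
(C). Hence $R\Phi_*\gamma$ is an isomorphism. Together with (A), this proves the
first assertion. The others follow from Lemma \ref{koszul}, the K\"unneth
formula, and the vanishing of $H^0(C,T_C)$.
\end{proof}

\begin{corollary}\label{cohomology-L}
Assume \eqref{H}, and let $\dim\Q_L\leq N-g$. Then
$H^0(\Q_L,\TT_{\Q_L})=H^0(C,ad(E))$, there is an exact sequence
$$0\lra H^1(C,\cO_C)\lra H^1(\Q_L,\TT_{\Q_L})\lra H^1(C,at(E))\lra0,$$
and $H^i(\Q_L,\TT_{\Q_L})=0$ for $i\geq2$.
\end{corollary}

\begin{proof}
By base change, $R\Gamma(\Q_L,\cO)=\C$ and
$R\Gamma(\Q_L,\TT_\Q|_{\Q_L})=R\Gamma(C,at(E))$. Take cohomology in the triangle
$$\TT_{\Q_L}\lra\TT_\Q|_{\Q_L}\lra H^1(C,\cO_C)\otimes\cO_{\Q_L}.$$
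The resulting map $H^0(C,ad(E))\to H^1(C,\cO_C)$ is zero. Indeed, these vector
fields come from automorphisms of $E$, which do not change $\det S$.
\end{proof}

\section{Deformations of $\Q$ and $\Q_L$}\label{sec-def}

We assume \eqref{H} in this section, and we treat two cases together. In the
first case $X=\Q$ and $T=J$. In the second, $X=\Q_L$ with $\dim\Q_L\leq N-g$,
and $T=\{L\}$. In both cases $\Phi$ denotes the map $C\times X\to C\times T$.

\subsection{Twisted Quot schemes}

Let $A$ be an Artin local $\C$-algebra with residue field $\C$. As $g\geq2$, the
curve $C$ has a universal formal deformation. Fix an extension $\Lambda$ of
$\det E$ to it. Then each deformation $C_A$ carries a line bundle $\Lambda_A$.
Let $\mc D(A)$ be the set of isomorphism classes of triples $(C_A,T_A,\mc E)$,
where:
\begin{itemize}
\item $C_A$ is a deformation of $C$ over $A$;
\item $T_A=J_A$ in the first case, and $T_A\subset J_A$ is a section through $L$
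in the second;
\item $\mc E$ is a deformation of $p_1^*E$ to $C_A\times_AT_A$, and $\det\mc E$
is isomorphic to $p_1^*\Lambda_A$ as a deformation.
\end{itemize}
In characteristic zero, deforming a vector bundle with prescribed determinant is
the same as deforming its projective bundle. The functor $\mc D$ satisfies
Schlessinger's conditions, so it has a miniversal element \cite{Sch}.

Let $X(\mc E)$ be the closed subscheme of the relative Quot scheme of $\mc E$
over $T_A$ on which the determinant of the subsheaf equals the structure map to
$T_A\subset J_A$. Its closed fiber is $X$.

\begin{lemma}
The scheme $X(\mc E)$ is flat over $A$.
\end{lemma}

\begin{proof}
Lift the divisor $D$ of Section \ref{sec-pairs} to a relative divisor $D_A$.
Consider the stack of bundles $S$ on $C_A/A$ of rank $s$, with
$\mu_{\min}(S)\geq b$ and $\det S\in T_A$, together with an injection
$S\to\mc E|_{C_A\times\det S}(D_A)$. It is smooth over $A$, since the
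determinant map of the stack of bundles is smooth and the relevant $H^1$
vanishes. As in Lemma \ref{koszul}, it contains $X(\mc E)$ as the zero scheme of
a section of a vector bundle of rank $s\lambda$. This section is regular on the
closed fiber, by our assumption on $\dim X$. So its zero scheme is flat over
$A$.
\end{proof}

We obtain a morphism from $\mc D$ to the functor $\Def_X$ of flat deformations
of $X$.

\subsection{Recovering the curve and the bundle}

Let $A'\to A$ be a surjection whose kernel has length one. Let $C'$ and $X'$ be
deformations of $C$ and $X$ over $A'$, with restrictions $C_A$ and $X_A$. Put
$Y=C\times X$. We use the following standard facts about extending from
$C_A\times_AX_A$ to $C'\times_{A'}X'$. They are checked by lifting transition
matrices; see also \cite[Chapter IV]{Illusie}.
\begin{enumerate}
\item[(O1)] The obstruction to extending a vector bundle $V_A$ is a class
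$o(V_A)\in H^2(Y,\sEnd(V))$. If it vanishes, the extensions form a torsor under
$H^1(Y,\sEnd(V))$. Passing to determinants corresponds to taking traces.
\item[(O2)] For a map $u_A:V_A\to W_A$ one has $u\circ o(V_A)=o(W_A)\circ u$.
Given extensions of $V_A$ and $W_A$, the obstruction to extending $u_A$ lies in
$H^1(Y,\sHom(V,W))$. If these extensions are changed by $\xi$ and $\eta$, the
obstruction changes by $\eta\circ u-u\circ\xi$.
\item[(O3)] If $C'$ is changed by $\theta\in H^1(C,T_C)$, then $o(V_A)$ changes,
up to sign, by the image of $\theta$ under the connecting map of \eqref{At}.
\end{enumerate}
By (A), $H^0(X,\cO_X)=\C$. So $H^i(Y,p_1^*T_C)=H^i(C,T_C)$ for $i\leq1$. From
(B) and (C) we now get
\begin{gather}
H^1(Y,ad(\cS))=0,\qquad
H^1(C,T_C)\xrightarrow{\ \sim\ }H^2(Y,ad(\cS)),\label{rigid}\\
\circ\,\psi:\ H^i(Y,p_1^*\sEnd(E))\xrightarrow{\ \sim\ }
H^i(Y,\sHom(\cS,p_1^*E))\quad\text{for all }i.\label{recover}
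\end{gather}

\begin{theorem}\label{deformations}
The morphism $\mc D\to\Def_X$ is smooth, and it is bijective on tangent spaces.
Hence every deformation of $X$ has the form $X(\mc E)$, and a miniversal element
of $\mc D$ gives a miniversal deformation of $X$.
\end{theorem}

\begin{proof}
We prove smoothness first. Take $(C_A,T_A,\mc E)\in\mc D(A)$, and let $X'$ be a
flat lifting of $X_A=X(\mc E)$ to $A'$. On $C_A\times_AX_A$ we have the pullback
$\mc F_A$ of $\mc E$ and the universal subsheaf $\psi_A:\cS_A\to\mc F_A$. We
lift these data in four steps.

\emph{Step 1: the curve.} By (O3) and \eqref{rigid}, there is a unique lifting
$C'$ of $C_A$ for which the trace free part of $o(\cS_A)$ vanishes. With this
choice, $o(\cS_A)=\alpha\cdot{\rm Id}$ for some $\alpha\in H^2(Y,\cO_Y)$.

\emph{Step 2: the bundles.} By (O2), $o(\mc F_A)\circ\psi=\alpha\psi$. So
\eqref{recover} gives $o(\mc F_A)=\alpha\cdot{\rm Id}$. But
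$\det\mc F_A=p_1^*\Lambda_A$ extends, so $o(\mc F_A)$ has trace zero. Hence
$\alpha=0$, and there are extensions $\cS'$ of $\cS_A$ and $\mc F'$ of
$\mc F_A$.

\emph{Step 3: the map.} By (O2) and \eqref{recover} for $i=1$, we can change
$\mc F'$ so that $\psi_A$ extends to $\psi':\cS'\to\mc F'$. The line bundles
$\det\mc F'$ and $p_1^*\Lambda_{A'}$ differ by a class $\beta\in H^1(Y,\cO_Y)$.
Tensor both $\cS'$ and $\mc F'$ with the extension of the trivial line bundle
that has class $-\beta/r$. Then $\det\mc F'\cong p_1^*\Lambda_{A'}$.

\emph{Step 4: descent.} The line bundle $\det\cS'$ defines a morphism from $X'$
to $J'=\Pic^{-d}(C'/A')$. In the first case put $T'=J'$. In the second case the
image is supported at one point and $H^0(X',\cO_{X'})=A'$, so the morphism
factors through a section $T'\subset J'$. In both cases we get a lifting
$$\Phi':C'\times_{A'}X'\lra C'\times_{A'}T'$$
of $\Phi$. By (A) and induction on the length, $\Phi'_*\cO=\cO$, and likewise
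over $A$. Let $U\subset C\times T$ be an affine open set on which $p_1^*E$ is
trivial. Then $H^1(\Phi^{-1}(U),\cO)=0$ by (A), so $\mc F'$ is trivial over
$\Phi'^{-1}(U)$. Therefore $\mc E'=\Phi'_*\mc F'$ is a vector bundle with
$\Phi'^*\mc E'=\mc F'$. It extends $\mc E$, and its determinant is
$p_1^*\Lambda_{A'}$.

The map $\psi'$ is injective on each closed fiber of $p_2$, so its cokernel is
flat over $X'$. It defines a morphism $X'\to X(\mc E')$ which is the identity
over $A$. Both schemes are flat over $A'$, so this is an isomorphism. This
proves smoothness.

A smooth morphism is surjective on tangent spaces. For injectivity, take
$A=\C[\varepsilon]/(\varepsilon^2)$ and suppose that $X(\mc E)$ is the trivial
deformation. The uniqueness in Step 1 shows that $C_A$ is trivial. Then $\cS_A$
and $\mc F_A$ have classes $\xi\in H^1(Y,\sEnd(\cS))$ and
$\eta\in H^1(Y,p_1^*\sEnd(E))$, and $\eta\circ\psi=\psi\circ\xi$ by (O2). By
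\eqref{rigid} we have $\xi=\beta\cdot{\rm Id}$ for some $\beta\in H^1(Y,\cO_Y)$,
and then $\eta=\beta\cdot{\rm Id}$ by \eqref{recover}. As $\eta$ has trace zero,
$\beta=0$. So $\cS_A$ and $\mc F_A$ are trivial deformations. Step 4 recovers
$T_A$ and $\mc E$ from them, so these are trivial as well.
\end{proof}

The first case of the theorem gives parts (1) and (2) of Theorem \ref{thm2}.

\subsection{Obstructions}

\begin{corollary}\label{def-L}
If $\dim\Q_L\leq N-g$, then every deformation of $\Q_L$ is a Quot scheme with
fixed determinant. The Kuranishi space of $\Q_L$ is that of $(C,E)$, and it is
smooth of dimension $h^1(C,At(E))$.
\end{corollary}

\begin{proof}
Here $\mc D(A)$ consists of triples $(C_A,L_A,E_A)$ with $\det E_A=\Lambda_A$.
Let $P$ be a deformation of $\cO_C$. Replacing $(L_A,E_A)$ by
$(L_A\otimes P^s,E_A\otimes P)$ does not change the Quot scheme, and the group
of such $P$ is uniquely divisible. So we may prescribe $L_A$ in place of
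$\det E_A$. This identifies $\mc D$ with the deformation functor of $(C,E)$,
which is unobstructed and has tangent space $H^1(C,At(E))$.
\end{proof}

\begin{corollary}\label{simple}
The Kuranishi space of $\Q$ is smooth if and only if $E$ is simple. In that case
it has dimension $(r^2+2)(g-1)$, and every deformation of $\Q$ is the Quot
scheme of a deformation of $(C,E)$.
\end{corollary}

\begin{proof}
Let $\mc D_0$ be the functor of deformations $(C_A,E_A)$ with
$\det E_A=\Lambda_A$. It is unobstructed, with tangent space $H^1(C,at(E))$. If
$E$ is simple, then $H^1(C\times J,p_1^*ad(E))=H^1(C,ad(E))$. So the pullback
map $\mc D_0\to\mc D$ is bijective on tangent spaces, and hence smooth. This
proves the assertions for simple $E$.

Conversely, suppose that $\mc D$ is unobstructed. The map $\mc D\to\Def_C$ is
surjective on tangent spaces, so its fiber is unobstructed too. Thus the stack
of vector bundles on $C\times J$ with determinant $p_1^*\det E$ is smooth at
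$p_1^*E$. At a smooth point of the form $p_1^*V$, its dimension is
$$h^1(p_1^*ad(V))-h^0(p_1^*ad(V))=(r^2-1)(g-1)+g\cdot h^0(C,ad(V)).$$
The dimension is locally constant on the smooth locus, and $E$ deforms to a
stable bundle with the same determinant. Hence $h^0(C,ad(E))=0$.
\end{proof}

\begin{remark}
Take $E=\cO_C^{\oplus r}$, so that $\Q$ compactifies a space of maps from $C$ to
a Grassmannian. On $C\times J$, a product of harmonic $(0,1)$-forms is harmonic.
So the Kuranishi equation of the trivial bundle is $[\omega,\omega]=0$, for
$\omega\in H^1(C\times J,\cO)\otimes\mathfrak{sl}_r$. Hence the part of the
Kuranishi space of $\Q$ over which $C$ stays fixed is the germ at the origin of
$$\{(a_1,\dots,a_g,b_1,\dots,b_g)\in\mathfrak{sl}_r^{\oplus2g}\ :\
[a_i,b_j]=[b_i,b_j]=0\ \text{ for all }i,j\}.$$
\end{remark}

\section{Isomorphisms between Quot schemes}\label{sec-torelli}

In this section, $d\gg0$ means that $d$ exceeds a bound which depends only on
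$(C,E,s)$.

\subsection{The scheme $\Q_L$ in large degree}

Let $\mc M^\circ\subset\mc M$ be the open substack defined by
$\mu_{\max}(S)\leq\mu_{\min}(E)-2g$. It contains $\mc M^{ss}$ for $d\gg0$. For
$S\in\mc M^\circ$ and $x\in C$, Serre duality gives
$H^1(C,S^\vee\otimes E(-x))=0$. So the spaces $\Hom(S,E)$ form a vector bundle
$\mc V$ over $\mc M^\circ$, and the maps
\begin{equation}\label{onto}
\Hom(S,E)\lra\Hom(S_x,E_x)
\end{equation}
are surjective. Let $\Q^\circ\subset\Q$ be the preimage of $\mc M^\circ$. It is
open in $\mc V$. A subscript $L$ denotes the fiber over $L\in J$.

On $C\times\Q_L$ we have $\det\cS\cong L\boxtimes H^{-1}$ for a line bundle $H$
on $\Q_L$. Thus $H\cong\det(\cS_x)^{-1}$ for all $x\in C$, where $\cS_x$ is the
restriction of $\cS$ to $x\times\Q_L$. Put $c_0=h^0(C,\sEnd(E)\otimes K_C)$.

The next lemma is essentially contained in \cite{PR} and \cite{GS-pic}. We give
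a proof because we need the estimate (1).

\begin{lemma}\label{large-d}
For $d\gg0$ and every $L\in J$:
\begin{enumerate}
\item The locus in $\Q_L$ where $\mu_{\max}(S)-\mu_{\min}(S)\geq t>0$ has
dimension at most $N-g+c_0-t$.
\item $\Q$ and $\Q_L$ are integral normal local complete intersections, of
dimensions $N$ and $N-g$, and $\det$ is flat. The complement of $\Q_L^\circ$ in
$\Q_L$ has codimension at least $r-s+3$.
\item $\Q_L$ is unirational, and $\Pic(\Q_L)$ is generated by $H$ and one other
line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
The Harder--Narasimhan stratum of $\mc M_L$ with ranks $s_i$ and slopes
$\mu_1>\dots>\mu_l$ has codimension
$$\sum_{i<j}s_is_j(\mu_i-\mu_j+g-1)\geq\mu_1-\mu_l .$$
If $S\subset E$, then
$h^1(S^\vee\otimes E)=h^0(E^\vee\otimes S\otimes K_C)\leq c_0$. So the fibers of
$\Q_L\to\mc M_L$ have dimension at most $\chi_0+c_0$. This proves (1).

The bundles in $\mc M_L^\circ$ form a bounded family. So for one large $m$, each
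of them is an extension of $L((s-1)mx)$ by $\cO_C(-mx)^{\oplus(s-1)}$. Thus an
open subset of an affine space surjects onto $\mc M_L^\circ$. It follows that
$\Q_L^\circ$ is irreducible and unirational. It is smooth of dimension $N-g$,
and it is nonempty by \eqref{onto}.

Outside $\Q_L^\circ$ we have
$\mu_{\max}(S)-\mu_{\min}(S)\geq\mu_{\min}(E)-2g+d/s$. By (1), the complement of
$\Q_L^\circ$ has dimension at most $N-g-(r-s+3)$ for $d\gg0$. Hence
$\dim\Q_L=N-g$ and $\dim\Q=N$. By Lemma \ref{koszul} both schemes are local
complete intersections of pure dimension, and $\det$ is flat. Each contains an
irreducible smooth open set whose complement has codimension at least $4$. So
they are integral and normal, which proves (2). They are also locally factorial
\cite[Expos\'e XI, Corollaire 3.14]{SGA2}.

It follows that $\Pic(\Q_L)=\Pic(\Q_L^\circ)$, and this group is a quotient of
$\Pic(\mc M_L)$. The $\mathbb G_m$-torsor of $\det\cS_x$ over $\mc M_L$ is the
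stack of bundles with an isomorphism $\det S\cong L$. Its Picard group is cyclic
\cite{Hoffmann}; see also \cite{DN}. Hence $\Pic(\Q_L)/\langle H\rangle$ is
cyclic.
\end{proof}

\subsection{The locus of nonsaturated subsheaves}

Let $\wt Z\subset C\times\Q_L$ be the reduced closed subscheme on which $\psi$
has rank less than $s$. Let $Z_x\subset\Q_L$ be its fiber over $x\in C$, taken
with the reduced structure, and let $Z=\bigcup_xZ_x$ be its image in $\Q_L$.
Thus $Z$ is the locus where $E/S$ has torsion. There is a morphism
$$ev_x:\Q_L\setminus Z_x\lra\Gr(s,E_x),\qquad S\longmapsto\psi(S_x),$$
which is surjective by \eqref{onto}.

\begin{lemma}\label{boundary}
For $d\gg0$:
\begin{enumerate}
\item The $Z_x$ are pairwise distinct, irreducible and unirational, of
codimension $r-s+1$. The variety $\wt Z$ is irreducible, and $\wt Z\to Z$ is
birational.
\item $H$ is nef, and $Z$ is the union of the curves on which $H$ has degree
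zero.
\item $\Pic(\Q_L)\cong\mathbb Z^2$, and only the trivial line bundle is
numerically trivial. The class $H$ is the primitive generator of a boundary ray
of the nef cone.
\item The map $L\otimes\bigwedge^sE^\vee\to H^0(\Q_L,H)\otimes\cO_C$ given by
$\bigwedge^s\psi$ is the inclusion of a subbundle. Its fiber at $x$ is the space
of sections which vanish on $Z_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A subsheaf $S$ lies in $Z_x$ if and only if there is a subsheaf
$S\subset S_1\subset E$ with $S_1/S\cong\C_x$. So $Z_x$ is the image of a
$\PP^{s-1}$-bundle over $\Q(E,s,d-1)_{L(x)}$. By Lemma \ref{large-d}, it is
irreducible and unirational, of codimension at least $r-s+1$. In particular
$Z\neq\Q_L$, and the same holds in degree $d-1$. So a general $S_1$ is
saturated. For such $S_1$ the torsion of $E/S$ is $\C_x$, and $S$ determines
both $x$ and $S_1$. Hence the codimension is exactly $r-s+1$, and a general
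point of $Z_x$ lies on no other $Z_y$. Finally, $\wt Z$ is the image of a
$\PP^{s-1}$-bundle over the family of the $\Q(E,s,d-1)_{L(x)}$, which is flat
over $C$ with integral fibers. So $\wt Z$ is irreducible, and $\wt Z\to Z$ is
generically injective.

(2) The bundle $H$ is the pullback of $\cO(1)$ under the Pl\"ucker map, which
sends $S$ to the line spanned by $\bigwedge^s\psi$ in
$H^0(C,L^{-1}\otimes\bigwedge^sE)$. A saturated subsheaf is the only point in
its fiber. The spaces $\PP^{s-1}$ in the proof of (1) cover $Z$, and each of
them is contracted.

(3) By (2), $H$ is nef, not ample, and not numerically trivial. As $\Q_L$ is
projective, its Picard number is at least two. Now use Lemma \ref{large-d}(3).

(4) The $s\times s$ minors of $\psi_x$ are sections of $H$ which vanish on
$Z_x$. They are linearly independent, because $ev_x$ is surjective. Conversely,
let $v$ be a section of $H$ which vanishes on $Z_x$. By \eqref{onto}, the locus
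$\Delta\subset\mc V_L$ where $\psi_x$ has rank less than $s$ is irreducible of
codimension $r-s+1\geq2$. It contains the complement of $\Q_L^\circ$, so $v$
extends to $\mc V_L$. It meets $\Q_L^\circ$, by (1) and Lemma \ref{large-d}(2),
so $v$ vanishes on all of $\Delta$.

Invariance under the scalar automorphisms of $S$ shows that $v$ is a homogeneous
polynomial of degree $s$ on each fiber $\Hom(S,E)$. The maximal minors of a
generic matrix generate a prime ideal \cite{BV}, and they have degree $s$. So on
each fiber $v$ is a unique linear combination of the minors of $\psi_x$. The
coefficients form a morphism $\mc M_L^\circ\to\bigwedge^sE_x^\vee$. It is
constant, since $H^0(\Q_L^\circ,\cO)=\C$.
\end{proof}

The nef cone of $\Q_L$ is studied in \cite{GS-nef}. We only need a way to tell
its two boundary rays apart.

\begin{lemma}\label{other-ray}
Let $d\gg0$, and let $G$ span the boundary ray of the nef cone which does not
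contain $H$. Then the curves on which $G$ has degree zero lie in a closed subset
of $\Q_L$ of codimension greater than $r-s$.
\end{lemma}

\begin{proof}
By Lemma \ref{large-d}(1), the closed set where
$\mu_{\max}(S)-\mu_{\min}(S)\geq c_0+r-s+1$ has codimension greater than $r-s$.
Suppose that an irreducible curve $\Gamma$ with $G\cdot\Gamma=0$ has a point $S$
outside this set. Fix $x\in C$, and put
$$m=\lceil d/s\rceil+c_0+r+2g,\qquad
D_m=\big(\det Rp_{2*}(\cS\otimes p_1^*\cO_C(mx))\big)^{-1}.$$
Then $H^1(C,S(mx))=0$. So on the normalization of $\Gamma$, the sheaf
$R^1p_{2*}(\cS(mx))$ is torsion, while $p_{2*}(\cS(mx))$ is a subsheaf of the
trivial bundle with fiber $H^0(C,E(mx))$. Hence $D_m\cdot\Gamma\geq0$. A line
$\ell$ in one of the spaces $\PP^{s-1}$ above has $H\cdot\ell=0$ and
$D_m\cdot\ell=1$. The classes of $\ell$ and $\Gamma$ generate the closed cone of
curves, so $D_m$ is nef.

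On the other hand, fix a subsheaf $S_0\oplus M_0\subset E$, independent of $d$,
with $S_0$ of rank $s-1$ and $M_0$ of rank one. Put
$M=L\otimes(\det S_0)^{-1}$. For $d\gg0$ there is a pencil of maps $M\to M_0$.
It gives a morphism $\PP^1\to\Q_L$ under which $\cS$ pulls back to
$p_1^*S_0\oplus(M\boxtimes\cO(-1))$. The degree of $D_m$ on this curve is
$$\chi(M(mx))=m-d-\deg S_0+1-g .$$
Since $s\geq2$, this is negative for $d\gg0$, which is a contradiction.
\end{proof}

\subsection{The Torelli theorem}

Choose $d_0(C,E,s)$ so that the last three lemmas hold for
$d\geq d_0(C,E,s)$. Objects attached to a second set of data $(C',E',s',d')$ are
marked with a prime. As the curves have genus at least two, an isomorphism
$\PP(E)\to\PP(E')$ amounts to an isomorphism $\sigma:C\to C'$ and an isomorphism
$E\cong\sigma^*E'\otimes P$, up to a scalar, where $P$ is a line bundle. It
induces an isomorphism from $\Q(E,s,d)$ to $\Q(E',s,d+s\deg P)$.

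\begin{theorem}\label{torelli}
Let $d\geq d_0(C,E,s)$ and $d'\geq d_0(C',E',s')$. Let $\varphi$ be an
isomorphism $\Q_L\to\Q'_{L'}$ or an isomorphism $\Q\to\Q'$. Then $r=r'$ and
$s=s'$, and $\varphi$ is induced by a unique isomorphism $\PP(E)\to\PP(E')$.
\end{theorem}

\begin{proof}
Steps 1 to 4 treat an isomorphism $\varphi:\Q_L\to\Q'_{L'}$.

\emph{Step 1: the line bundle $H$.} By symmetry we may assume $r-s\geq r'-s'$.
The class $\varphi^*H'$ is the primitive generator of a boundary ray of the nef
cone. The curves on which it has degree zero cover $\varphi^{-1}(Z')$, which has
codimension $r'-s'\leq r-s$. So Lemma \ref{other-ray} forces
$\varphi^*H'\cong H$. Consequently $\varphi(Z)=Z'$ and $r-s=r'-s'$.

\emph{Step 2: the curve.} Put
$$R=\{(x,x')\in C\times C'\ :\ \varphi(Z_x)\subset Z'_{x'}\}.$$
This set is closed. Indeed, its complement is the image of an open subset of
$\wt Z\times C'$, and $\wt Z\to C$ is flat. Since $\wt Z'\to Z'$ is birational,
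there is a rational map $Z\cong Z'\dashrightarrow C'$. It is constant on a
general $Z_x$, because $Z_x$ is unirational. So $R\to C$ is dominant, and hence
surjective. The $Z_x$ and $Z'_{x'}$ are irreducible of the same dimension, so
each inclusion $\varphi(Z_x)\subset Z'_{x'}$ is an equality. By Lemma
\ref{boundary}(1), both projections of $R$ are injective. So $R$ is the graph of
an isomorphism $\sigma:C\to C'$.

\emph{Step 3: the Grassmann bundle.} By Lemma \ref{boundary}(4), the isomorphism
$\varphi^*:H^0(\Q'_{L'},H')\to H^0(\Q_L,H)$ identifies the subbundles
$\sigma^*(L'\otimes\bigwedge^{s'}E'^\vee)$ and $L\otimes\bigwedge^sE^\vee$.
Their fibers at $x$ are the linear systems which define $ev'_{\sigma(x)}$ and
$ev_x$. These two maps are onto the Grassmannians. So we get an isomorphism
$u:\Gr(s,E)\to\Gr(s',E')$ over $\sigma$ with
\begin{equation}\label{u}
u_x\circ ev_x=ev'_{\sigma(x)}\circ\varphi\qquad\text{for all }x\in C .
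\end{equation}
Comparing dimensions gives $s=s'$, and so $r=r'$.

\emph{Step 4: the projective bundle.} The automorphism group of $\Gr(s,r)$ is
${\rm PGL}_r$, extended by duality when $r=2s$ \cite{Chow}. Since $C$ is
connected, $u$ comes from an isomorphism $\PP(E)\to\PP(E')$, unless $r=2s$ and
it comes from an isomorphism $\PP(E^\vee)\to\PP(E')$.

Suppose that the second alternative occurs. By \eqref{u}, the cokernel of
$\psi_x:\cS_x\to E_x\otimes\cO_{\Q_L}$ is then isomorphic to the vector bundle
$\varphi^*(\cS'_{\sigma(x)})^\vee$ outside $Z_x$. This cokernel has projective
dimension at most one, $\Q_L$ is Cohen--Macaulay, and $Z_x$ has codimension
$s+1\geq3$. So the cokernel has depth at least two along $Z_x$, and the
isomorphism extends across $Z_x$. Then the cokernel is locally free, which is
impossible because the rank of $\psi_x$ drops on $Z_x$.

Hence $u$ comes from an isomorphism $\PP(E)\to\PP(E')$. By \eqref{u}, the
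induced map of Quot schemes agrees with $\varphi$ on saturated subsheaves. These
are dense in the variety $\Q_L$, so the two maps are equal. Uniqueness holds
because Step 2 and \eqref{u} recover $\sigma$ and $u$ from $\varphi$.

\emph{Step 5: varying the determinant.} Now let $\varphi:\Q\to\Q'$ be an
isomorphism. The fibers of $\det$ are unirational, and $J$ and $J'$ contain no
rational curves. So $\varphi$ maps each $\Q_L$ isomorphically onto some
$\Q'_{L'}$, and we obtain isomorphisms $\sigma_L$ and $u_L$. It remains to show
that they do not depend on $L$.

There are finitely many isomorphisms $C\to C'$. So one of them, say $\sigma$,
equals $\sigma_L$ for a dense set of $L$. Let $\mathbf Z_x\subset\Q$ be the
union of the $Z_x$ over all $L$. It is the image of a projective bundle over
$\Q(E,s,d-1)$, so it is closed and irreducible. By density,
$\varphi(\mathbf Z_x)\subset\mathbf Z'_{\sigma(x)}$ for all $x$. Hence
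$\sigma_L=\sigma$ for all $L$.

Fix $x\in C$. By \eqref{onto}, the morphism
$$(ev_x,\det):\Q^\circ\setminus\mathbf Z_x\lra\Gr(s,E_x)\times J$$
is smooth and surjective. By \eqref{u}, the map $ev'_{\sigma(x)}\circ\varphi$ is
constant on its fibers, so it descends to $\Gr(s,E_x)\times J$. Thus
$L\mapsto(u_L)_x$ is a morphism from $J$ to the affine variety of isomorphisms
$\Gr(s,E_x)\to\Gr(s,E'_{\sigma(x)})$. Such a morphism is constant.
\end{proof}

An isomorphism $E\cong\sigma^*E\otimes P$ forces $\deg P=0$. So every
automorphism of $\PP(E)$ acts on $\Q$, and we obtain the following.

\begin{corollary}
For $d\geq d_0(C,E,s)$ we have $\Aut(\Q)=\Aut(\PP(E))$. The group $\Aut(\Q_L)$
is the stabilizer of $L$ for the induced action of $\Aut(\PP(E))$ on $J$.
\end{corollary}

\begin{remark}\label{sharp}
The inequality $\chi_0>0$ in \eqref{H} cannot be replaced by $\chi_0\geq0$. Take
$g=2$, $r=3$, $s=2$ and $\chi_0=0$, with $E$ and $L$ general. Then $\Q_L$ is a
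smooth surface, and $F=L^{-1}\otimes\bigwedge^2E$ is a general bundle of rank
$3$ and degree $6$. It has $H^1(C,F)=0$ and $h^0(C,F)=3$, and the map
$\cO_C^{\oplus3}\to F$ degenerates at six distinct points, with distinct
kernels. Indeed, these conditions are open, and they hold for a general
elementary transform of $\cO_C^{\oplus3}$ at six points. So the Pl\"ucker map
exhibits $\Q_L$ as the blow-up of $\PP^2$ at six points, and
$\chi(T_{\Q_L})=-4$. The conclusions of Theorems \ref{thm1} and \ref{thm3} would
give $-13$.
\end{remark}

\end{document}
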